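\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Critical order of bilinear oscillatory multipliers]
{The critical order of bilinear oscillatory Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
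\keywords{Bilinear Fourier multipliers, oscillatory multipliers, Hardy spaces, endpoint estimates}
\subjclass[2020]{42B15, 42B20, 42B30}

\begin{abstract}
For every $s>0$, $s\ne1$, and all $0<p,q\le\infty$, we find all orders $m$ for which the multipliers $e^{i(|\xi|^s+|\eta|^s)}\sigma(\xi,\eta)$, $\sigma\in S^m_{1,0}$, are bounded from $H^p\times H^q$ to $L^r$, $1/r=1/p+1/q$ (to $BMO$ if $r=\infty$). Boundedness holds at the critical order outside an explicit set of exponents, and fails on that set.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\R^n$, $n\ge1$, and always assume that $0<s<\infty$ and $s\neq1$. We write $H^p$ for the Hardy space, with $H^p=L^p$ when $1<p\le\infty$, and $\theta(D)$ for the operator with Fourier multiplier $\theta$.

The starting point is the following linear result, in which $\zeta$ is a smooth function equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$.

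\begin{thmA}[\cite{Sj,Mi1,Mi2}]
Let $0<p<\infty$. The operator $e^{i|D|^s}\zeta(D)|D|^m$ is bounded on $H^p$ exactly when $m\le-ns|1/p-1/2|$.
\end{thmA}

Our subject is the bilinear counterpart of this theorem.

\begin{defn}
A smooth function $\sigma$ on $\R^{2n}$ belongs to $S^m_{1,0}(\R^{2n})$ if
$|\partial^\gamma\sigma(\xi,\eta)|\le C_\gamma(1+|\xi|+|\eta|)^{m-|\gamma|}$ for every multi-index $\gamma$. For $f,g\in\calS(\R^n)$ we put
\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta,
\]
and we denote by $T^s_\sigma$ the same operator with multiplier $e^{i(|\xi|^s+|\eta|^s)}\sigma(\xi,\eta)$.
\end{defn}

For $0<p,q\le\infty$ we ask whether
\begin{equation}\label{goal}
\|T^s_\sigma(f,g)\|_{L^r}\le C\|f\|_{H^p}\|g\|_{H^q},\qquad \frac1r=\frac1p+\frac1q,
\end{equation}
for all $f\in\calS\cap H^p$ and $g\in\calS\cap H^q$. When $r=\infty$, the norm on the left is that of $BMO$. The question is symmetric in $p$ and $q$, so \emph{we assume from now on that $p\le q$}. We set
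\[
u=\frac1p-\frac12,\qquad v=\frac12-\frac1q,\qquad x_+=\max\{x,0\}.
\]

Bergfeldt, Rodr\'iguez-L\'opez, Rule and Staubach \cite{BRRS}, who treat much more general operators, obtained \eqref{goal} for $p,q\ge1$ with $m=-ns(|u|+|v|)$; see also \cite[Theorem 1.2]{KMST}. Kato, Miyachi, Shida and Tomita then showed that a larger order is allowed when $p<2<q$.

\begin{thmB}[{\cite[Theorems 1.3 and 1.4]{KMST}}]
Let $1\le p\le q\le\infty$ and
\[
m_s(p,q)=\begin{cases}
-ns(|u|+|v|)&\text{if } q\le2 \text{ or } p\ge2,\\
-ns\max\{u,v\}-ns(1-s)_+\min\{u,v\}&\text{if } p<2<q.
\end{cases}
\]
Then \eqref{goal} holds for all $\sigma\in S^{m}_{1,0}(\R^{2n})$ with $m=m_s(p,q)$. This order cannot be increased if $p\ge2$ or $1/p+1/q\ge1$.
\end{thmB}

Theorem B leaves the best order undetermined when $p<2<q$ and $1/p+1/q<1$, that is, when $0<u<v$. It also does not cover $p<1$. Two related problems, which we do not consider, are the case $s=1$, for which see \cite{KMT}, and the phase $|\xi|^s+|\eta|^s+|\xi+\eta|^s$, for which see \cite{KMST2}.

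In this paper we determine the admissible orders for all $p$ and $q$. Define
\[
\mu_s(p,q)=\begin{cases}
-ns(|u|+|v|)&\text{if } q\le2 \text{ or } p\ge2,\\
-n\max\big\{s(v-u),\ su+s(1-s)_+v,\ (s-1)v\big\}&\text{if } p<2<q,
\end{cases}
\]
and
\[
(\theta_-,\theta_+)=\begin{cases}
(s/2,\,s/2)&\text{if } 0<s<1,\\
(1/2,\,1/2)&\text{if } 1<s\le2,\\
(1/s,\,1-1/s)&\text{if } 2\le s<\infty.
\end{cases}
\]
For $p<2<q$ we thus have
\begin{equation}\label{mu}
\mu_s(p,q)=\begin{cases}
-ns(v-u)&\text{if } u\le\theta_-v,\\
-n(s-1)v&\text{if } s\ge2 \text{ and } \theta_-v\le u\le\theta_+v,\\
-nsu-ns(1-s)_+v&\text{if } u\ge\theta_+v.
\end{cases}
\end{equation}
The \emph{exceptional set} is
\[
E_s=\{(p,q)\mid p<2<q\le\infty,\ \theta_-v\le u\le\theta_+v\}.
\]
In the $(1/p,1/q)$-plane it is a segment if $s\le2$ and a triangle if $s>2$, in each case with the vertex $(1/2,1/2)$ removed. Our main results are the following.

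\begin{thm}\label{main}
Let $0<p\le q\le\infty$. Suppose that $m<\mu_s(p,q)$, or that $m=\mu_s(p,q)$ and $(p,q)\notin E_s$. Then \eqref{goal} holds for all $\sigma\in S^m_{1,0}(\R^{2n})$.
\end{thm}

\begin{thm}\label{nec}
For every $m\in\R$ there is a symbol $\sigma_m\in S^m_{1,0}(\R^{2n})$ with the following property. If $0<p\le q\le\infty$ and \eqref{goal} holds for $\sigma=\sigma_m$, then $m\le\mu_s(p,q)$, and the inequality is strict when $(p,q)\in E_s$.
\end{thm}

One checks directly that $\mu_s(p,q)>m_s(p,q)$ whenever $0<u<v$. So Theorem B is improved at every point where its sharpness was left open. For instance, if $s=2$, the boundedness in $L^{4/3}\times L^\infty\to L^{4/3}$ holds for the whole class if and only if $m<-n/2$, whereas Theorem B requires $m\le-n$. The failure at the critical order has no counterpart in Theorem A.

The proof of Theorem \ref{main} quotes Theorem B where that theorem is sharp. In the other cases with $p<2<q$, we follow \cite{KMST} in estimating $e^{i|D|^s}g$ in $L^2$ on balls. We combine this with a local dispersive estimate for $e^{i|D|^s}f$. Outside $E_s$ there is some freedom in the choice of the local exponents, which allows us to sum over all frequencies without loss.

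Section \ref{small} treats the case $q\le2$. Section \ref{kernel} contains the kernel estimates, and Section \ref{lemmas} the local estimates and summation lemmas. In Section \ref{infty} we prove the main case, $1<p<2$ and $q=\infty$. The proof of Theorem \ref{main} is completed in Section \ref{completion}, and Theorem \ref{nec} is proved in Section \ref{necessity}.

\begin{notation}
We write $\N_0=\N\cup\{0\}$, $1/t+1/t'=1$ and $\|\cdot\|_t=\|\cdot\|_{L^t}$. The Hardy--Littlewood maximal operator is $\calM$. The \emph{spectrum} of $f$ is $\supp\widehat f$.

Fix a real radial $\varphi\in C_0^\infty(\R^n)$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\psi=\varphi-\varphi(2\,\cdot)$, $\varphi_j=\varphi(2^{-j}\cdot)$, $\psi_0=\varphi$, and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$. Note that $\psi=1$ on the unit sphere. We set
\[
\Delta_j=\psi_j(D),\qquad P_j=\varphi_j(D),\qquad R_j=2^{j(s-1)}.
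\]
Thus $2^jR_j=2^{j(2-s)}R_j^2=2^{js}$. When two indices $j,k$ are in use, $J=\max\{j,k\}$. We also fix a radial $\chi\in C_0^\infty(\R^{2n})$ supported in $\{1/4\le|(\xi,\eta)|\le4\}$ and equal to $1$ on $\{1/2\le|(\xi,\eta)|\le3\}$. Finally,
\[
U=e^{i\phi(D)},\qquad \phi(\xi)=|\xi|^s(1-\varphi(2\xi)).
\]
The function $\phi$ is smooth and equals $|\xi|^s$ for $|\xi|\ge1$.
\end{notation}

\section{Proof of Theorem \ref{main} for $q\le2$}\label{small}

In this range the argument of \cite[Section 2]{KMST} also works for exponents below $1$. We use the following special case of \cite[Proposition 2.3]{KMT}.

\begin{prop}\label{flag}
Let $0<p,q<\infty$, $\nu_1,\nu_2\le0$ and $\sigma\in S^{\nu_1+\nu_2}_{1,0}(\R^{2n})$. Then the bilinear multiplier $\sigma(\xi,\eta)|\xi|^{-\nu_1}|\eta|^{-\nu_2}$ is bounded from $H^p\times H^q$ to $L^r$, $1/r=1/p+1/q$.
\end{prop}

Let $m_1=-ns|u|$, $m_2=-ns|v|$ and $\sigma\in S^{m_1+m_2}_{1,0}$. Take $\zeta=1-\varphi$ and write
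\[
e^{i|\xi|^s}=\big[e^{i|\xi|^s}\varphi(\xi)\big]+\big[e^{i|\xi|^s}\zeta(\xi)|\xi|^{m_1}\big]|\xi|^{-m_1}.
\]
The first bracket satisfies Mikhlin's condition of every order, so it is a multiplier on $H^p$. The second is a multiplier on $H^p$ by Theorem A. Split $e^{i|\eta|^s}$ in the same way, using $m_2$. After the brackets are removed, four multipliers $\sigma|\xi|^{-\nu_1}|\eta|^{-\nu_2}$ with $\nu_i\in\{0,m_i\}$ remain. Proposition \ref{flag} applies to each of them, and \eqref{goal} follows.

\section{Fourier transform of $e^{i\tau|\xi|^s}\psi(2^{-j}\xi)$}\label{kernel}

For $\tau>0$ and $j\ge1$, a change of variables gives
\begin{equation}\label{scale}
K_j^\tau(x):=\big(e^{i\tau|\xi|^s}\psi_j\big)^\vee(x)=2^{jn}I_{\tau2^{js}}\Big(\frac{x}{\tau R_j}\Big),
\end{equation}
where $I_\lambda(z)=(2\pi)^{-n}\int e^{i\lambda(z\cdot\eta+|\eta|^s)}\psi(\eta)\,d\eta$. Fix $z_0\in\R^n$ with $|z_0|=s$. The next statement is standard; compare \cite[Proposition 3.1]{KMST} and its proof.

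\begin{prop}\label{phase}
There is $C_0>1$ such that, for all $\lambda\ge1$ and every $N>0$,
\begin{equation}\label{upper}
|I_\lambda(z)|\lesssim\lambda^{-n/2}\one_{\{C_0^{-1}\le|z|\le C_0\}}+\lambda^{-N}(1+|z|)^{-N}.
\end{equation}
Moreover, there are a constant $c_0\ne0$ and a smooth real function $\Psi$ such that, for $z$ near $z_0$,
\begin{equation}\label{asymp}
I_\lambda(z)=\lambda^{-n/2}e^{i\lambda\Psi(z)}\big(c_0+O(|z-z_0|+\lambda^{-1})\big).
\end{equation}
\end{prop}

\begin{proof}
The gradient of the phase is $z+s|\eta|^{s-2}\eta$. If $C_0$ is large and $|z|\notin[C_0^{-1},C_0]$, its length on $\supp\psi$ is comparable to $1+|z|$, and we integrate by parts. For the other $z$ there is exactly one critical point in $\R^n\setminus\{0\}$. The Hessian determinant $s^n(s-1)|\eta|^{(s-2)n}$ does not vanish, so the stationary phase method \cite[Chapter VIII]{St} applies uniformly. For $z=z_0$ the critical point lies on the unit sphere, where $\psi=1$. Hence $c_0\ne0$.
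\end{proof}

Let $K_j$ be the kernel of $U\Delta_j$. Then $K_0\in\calS$ and $K_j=K_j^1$ for $j\ge1$. Therefore, for all $j\in\N_0$,
\begin{equation}\label{Kj}
\|K_j\|_\infty\lesssim2^{jn(1-s/2)},\qquad |K_j(x)|\lesssim2^{jn}(2^j|x|)^{-N}\quad\text{if }|x|>C_0R_j.
\end{equation}

\section{Lemmas}\label{lemmas}

\subsection{Local averages}
Fix $L>n\max\{1,1/p\}$. For $1\le t\le\infty$ and $R>0$ put
\[
A^t_RF(x)=\frac{\|F\|_{L^t(B(x,R))}}{|B(x,R)|^{1/t}},\qquad
M^t_RF(x)=\sup_{y\in\R^n}\Big(1+\frac{|x-y|}R\Big)^{-L}A^t_RF(y).
\]
Both increase with $t$. We write $M_R^{[\gamma]}$ for $M^t_R$ with $1/t=1/2+\gamma$. Clearly
\begin{equation}\label{slow}
A^t_RF(y)\le M^t_RF(y)\le(1+|x-y|/R)^LM^t_RF(x),
\end{equation}
and $M^t_RF\lesssim(\calM|F|^t)^{1/t}$ for $t<\infty$.

Let $\calD_R$ be the family of dyadic cubes with side length in $[R,2R)$. Then $M^t_RF(x)$ is comparable to $\sup_{Q\in\calD_R}(1+\operatorname{dist}(x,Q)/R)^{-L}R^{-n/t}\|F\|_{L^t(Q)}$. Hence
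\begin{equation}\label{amalgam}
\|M^t_RF\|_{p_0}\approx R^{n/p_0-n/t}\big\|(\|F\|_{L^t(Q)})_{Q\in\calD_R}\big\|_{\ell^{p_0}},\qquad n/L<p_0\le\infty.
\end{equation}
In particular, for $2\le q\le\infty$ and $R\le R'$,
\begin{equation}\label{change}
\|M^2_RF\|_q\le\|M^q_RF\|_q\approx\|F\|_q,\qquad \|M^2_RF\|_q\lesssim(R'/R)^{nv}\|M^2_{R'}F\|_q.
\end{equation}
The last inequality comes from $\ell^2\subset\ell^q$. Finally, let $W_R(x)=R^{-n}(1+|x|/R)^{-2L}$. We have $(M^2_RF)^2\lesssim W_R*|F|^2$, and $W_\rho*W_R\lesssim W_\rho$ for $R\le\rho$. Thus
\begin{equation}\label{twoscale}
\big(A^2_\rho(M^2_RF)\big)^2\lesssim W_\rho*|F|^2\lesssim\|M^2_\rho F\|_\infty^2,\qquad R\le\rho.
\end{equation}

\begin{lem}\label{local}
Let $\alpha,\beta\ge0$, $\alpha+\beta\le1/2$ and $j,k\in\N_0$.
\begin{enumerate}
\item If $R\ge R_j$, then
\[
M_R^{[-\alpha-\beta]}(U\Delta_jf)\lesssim(2^{j(2-s)}R^2)^{n\alpha}(2^jR)^{n\beta}M_R^{[\alpha]}(\Delta_jf).
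\]
\item If $s>1$ and $k\le j$, then $M^2_{R_j}(UP_kg)\lesssim M^2_{R_j}g$.
\item For all $R>0$, $M_R^{[-\beta]}(U\Delta_kg)\lesssim\max\{1,2^kR\}^{n\beta}M^2_R(U\Delta_kg)$.
\item For all $R>0$ and $2\le q\le\infty$,
\[
\|M^2_R(U\Delta_kg)\|_q\lesssim\min\{2^{ks},1+R_k/R\}^{nv}\|\Delta_kg\|_q.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a kernel $K$ satisfies, with $A\ge1$ and $N>L+n$,
\[
\|K*F\|_t\lesssim AR^{n/t-n/t_0}\|F\|_{t_0},\qquad |K(x)|\lesssim R^{-n}(|x|/R)^{-N}\ \text{ for }|x|\ge CR.
\]
Then
\begin{equation}\label{localize}
M^t_R(K*F)\lesssim A\,M^{t_0}_RF.
\end{equation}
Indeed, the part of $F$ in $B(y,(C+1)R)$ contributes $\lesssim A\,M^{t_0}_RF(y)$ to $A^t_R(K*F)(y)$. The convolution of $K$ with the rest of $F$ is $\lesssim M^1_RF(y)$ on $B(y,R)$. Now use \eqref{slow}.

For (1), take $F=\Delta_jf$ and $K=K_{j-1}+K_j+K_{j+1}$, where $K_{-1}=0$. The norms of convolution with $K$ in $L^2\to L^2$, $L^1\to L^\infty$ and $L^2\to L^\infty$ are $O(1)$, $O(2^{jn(1-s/2)})$ and $O(2^{jn/2})$. Interpolation with weights $1-2\alpha-2\beta$, $2\alpha$, $2\beta$ gives the first hypothesis, with $A$ equal to the factor in (1). This factor is at least $1$. The second hypothesis follows from \eqref{Kj} and $2^jR\ge1$.

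For (2), take $K=\sum_{l\le k}K_l$ and $t=t_0=2$. By \eqref{Kj}, $|K(x)|\lesssim|x|^{-N}$ for $|x|>C_0R_j$, and this suffices because $R_j\ge1$.

For (3), take $F=U\Delta_kg$ and $\widehat K(\xi)=\varphi(\delta\xi/2)$ with $\delta=\min\{2^{-k},R\}$. Then $K*F=F$, and Young's inequality gives $A=(R/\delta)^{n\beta}$.

In (4), the bound with $1+R_k/R$ follows from \eqref{change} and from (1) with $\alpha=\beta=0$ at the radius $\max\{R,R_k\}$. For the other bound, \eqref{change} and (1) with $\alpha=0$, $\beta=v$ give
\[
\|M^2_R(U\Delta_kg)\|_q\lesssim\|M^q_{R_k}(U\Delta_kg)\|_q\lesssim2^{knsv}\|\Delta_kg\|_q.\qedhere
\]
\end{proof}

\begin{lem}\label{product}
Let $\sigma\in S^m_{1,0}(\R^{2n})$ and $J\in\N_0$. Suppose that $F$ and $G$ have spectra in $\{|\xi|\le2^{J+1}\}$ and that one of them has spectrum in $\supp\psi_J$. If $R\ge2^{-J}$ and $1/t=1/t_1+1/t_2\le1$, then
\begin{align*}
A^t_R(T_\sigma(F,G))&\lesssim2^{Jm}M^{t_1}_RF\,M^{t_2}_RG,\\
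\int|T_\sigma(F,G)h|&\lesssim2^{Jm}\int M^{t_1}_RF\,M^{t_2}_RG\,M^{t'}_Rh.
\end{align*}
\end{lem}

\begin{proof}
We may multiply $\sigma$ by $\chi(2^{-J}\cdot)$, or by a fixed cutoff if $J=0$. Hence
\[
|T_\sigma(F,G)(x)|\lesssim2^{Jm}\iint\frac{2^{2Jn}|F(x-y)||G(x-z)|}{(1+2^J|y|)^N(1+2^J|z|)^N}\,dydz.
\]
The inequalities of Minkowski and H\"older and \eqref{slow} give the first assertion. The second follows from $\int|H|=\int A^1_RH$ and H\"older's inequality.
\end{proof}

\subsection{Summation over frequencies}
The next lemma is a localized form of Jawerth's embedding \cite{Ja}. Related endpoint arguments for linear operators appear in \cite{RS,PRS}.

\begin{lem}\label{embed}
Let $n/L<p_0<t<\infty$ and $t\ge1$. Let $\rho_j\ge R_j$, let $f_j$ be continuous functions, $j\in\N_0$, and put $\Phi(x)=\sup_j\sup_{|y-x|\le\sqrt n2^{-j}}|f_j(y)|$. Then
\[
\sum_j\big\|(2^j\rho_j)^{-n(1/p_0-1/t)}M^t_{\rho_j}f_j\big\|_{p_0}^{p_0}\lesssim\|\Phi\|_{p_0}^{p_0},
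\]
with a constant independent of $(\rho_j)$.
\end{lem}

We shall take $f_j=\Delta_jf$ or $f_j=P_{j+2}f$. In both cases $\|\Phi\|_{p_0}\lesssim\|f\|_{H^{p_0}}$, by the nontangential maximal characterization of $H^{p_0}$ \cite[Chapter III]{St}.

\begin{proof}
Let $\vartheta=p_0/t<1$ and $\Omega_\nu=\{\Phi>2^\nu\}$. Denote by $N_j(E)$ the number of dyadic cubes of side $2^{-j}$ contained in $E$. For such a cube $I$ we have $\sup_I|f_j|\le\inf_I\Phi$. So, for $Q\in\calD_{\rho_j}$,
\[
\|f_j\|_{L^t(Q)}^t\lesssim2^{-jn}\sum_{\nu\in\Z}2^{\nu t}N_j(Q\cap\Omega_\nu).
\]
By \eqref{amalgam} and the subadditivity of $x\mapsto x^\vartheta$, the sum in the lemma is at most a constant times
\[
\sum_\nu2^{\nu p_0}\Sigma(\Omega_\nu),\qquad\text{where}\quad\Sigma(\Omega)=\sum_{j\ge0}2^{-jn}\sum_{Q\in\calD_{\rho_j}}N_j(Q\cap\Omega)^\vartheta.
\]
It remains to show that $\Sigma(\Omega)\lesssim|\Omega|$. Let $P$ range over the maximal dyadic cubes of side at most $1$ contained in $\Omega$. Then $N_j(Q\cap\Omega)=\sum_PN_j(Q\cap P)$, and so $\Sigma(\Omega)\le\sum_P\Sigma(P)$.

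Suppose that $P$ has side $2^{-i}$. Only $j\ge i$ contribute to $\Sigma(P)$. For such $j$ the numbers $N_j(Q\cap P)$ add up to $2^{jn}|P|$, and each nonzero one is at least $\min\{2^{j-i},2^{js}\}^n$. Therefore
\[
\Sigma(P)\le|P|\sum_{j\ge i}\min\{2^{j-i},2^{js}\}^{-n(1-\vartheta)}\lesssim|P|.\qedhere
\]
\end{proof}

The last two lemmas are versions of known facts: the duality of tent spaces \cite{CMS}, and an inequality for sums of conditional expectations \cite{Bu}. We include the short proofs.

\begin{lem}\label{carleson}
Let finitely many radii $\rho_i>0$ and functions $X_i,Y_i\ge0$ be given. Suppose that $X_i(y)Y_i(y)\lesssim X_i(x)Y_i(x)$ for $|x-y|\le\rho_i$, and that
\begin{equation}\label{carl}
\sum_{i:\,\rho_i\le\rho}\big(A^2_\rho Y_i(x)\big)^2\le C_1\qquad\text{for all }x\in\R^n,\ \rho>0.
\end{equation}
Then $\sum_i\int X_iY_i\lesssim C_1^{1/2}\|(\sum_iX_i^2)^{1/2}\|_1$.

If $\rho_k\ge2^{-k}$, the functions $Y_k=M^2_{\rho_k}(\Delta_kg)$ satisfy \eqref{carl} with $C_1\lesssim\|g\|_\infty^2$.
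\end{lem}

\begin{proof}
Let $E_i=\{\sum_{l:\rho_l\le\rho_i}Y_l^2\le2C_1\}$. By Chebyshev's inequality, $E_i$ fills at least half of every ball of radius $\rho_i$. Hence $\int X_iY_i\lesssim\int_{E_i}X_iY_i$. Since $\sum_i\one_{E_i}Y_i^2\le2C_1$, the first assertion follows from the Cauchy--Schwarz inequality.

By \eqref{twoscale}, the second assertion reduces to
\[
\sum_{k:\,2^{-k}\le\rho}\int_{B(x,\rho)}|\Delta_kg|^2\lesssim\rho^n\|g\|_\infty^2.
\]
For the part of $g$ in $B(x,2\rho)$ this is Plancherel's theorem. The other part contributes $O((2^k\rho)^{-1}\|g\|_\infty)$ to $\Delta_kg$ on $B(x,\rho)$.
\end{proof}

Below, $X_i$ and $Y_i$ are always sums of products of functions $M^t_{\rho_i}F$, so the hypothesis on $X_iY_i$ holds by \eqref{slow}.

\begin{lem}\label{concave}
If $0<r\le1$ and $\rho_i>0$, then $\|\sum_i|H_i|\|_r\lesssim\|\sum_iA^1_{\rho_i}H_i\|_r$.
\end{lem}

\begin{proof}
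For $r=1$ this is Fubini's theorem. Let $r<1$, $\Phi=\sum_iA^1_{\rho_i}H_i$, $\Omega=\{\Phi>\lambda\}$ and $\Omega^*=\{\calM\one_\Omega>1/2\}$. At least half of every ball centered outside $\Omega^*$ lies outside $\Omega$. So Fubini's theorem gives $\int_{\R^n\setminus\Omega^*}\sum_i|H_i|\le2\int_{\R^n\setminus\Omega}\Phi$, and
\[
\Big|\Big\{\sum_i|H_i|>\lambda\Big\}\Big|\lesssim|\{\Phi>\lambda\}|+\lambda^{-1}\int_{\{\Phi\le\lambda\}}\Phi.
\]
Multiply by $\lambda^{r-1}$ and integrate over $\lambda>0$.
\end{proof}

\section{Boundedness in $L^p\times L^\infty\to L^p$}\label{infty}

We begin with two reductions, which remain in force in Section \ref{completion}. Put
\[
\wT_\sigma(f,g)=T_\sigma(Uf,Ug),\qquad V=e^{i|D|^s\varphi(2D)},
\]
so that $T^s_\sigma(f,g)=\wT_\sigma(Vf,Vg)$. The multiplier of $V-1$ has compact support, and its derivatives of order $l$ are $O(|\xi|^{s-l})$. It therefore satisfies Mikhlin's condition of every order, and a dyadic decomposition shows that its kernel is integrable. Thus $V$ is bounded on $H^p$ for all $0<p\le\infty$, and it suffices to estimate $\wT_\sigma$.

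Next, the symbols $\sigma(\xi,\eta)\varphi_l(\xi)\varphi_l(\eta)$ are bounded in $S^m_{1,0}$, and all our constants will depend only on finitely many seminorms of $\sigma$. By Fatou's lemma we may assume that $\sigma$ has compact support. Then $\wT_\sigma$ has a Schwartz kernel, and it is the finite sum
\[
\wT_\sigma(f,g)=\sum_{j,k\ge0}T_{jk},\qquad T_{jk}=T_\sigma(U\Delta_jf,U\Delta_kg).
\]

\begin{thm}\label{endpoint}
Let $1<p<2$, $2u\notin[\theta_-,\theta_+]$, $m=\mu_s(p,\infty)$ and $\sigma\in S^m_{1,0}(\R^{2n})$. Then $\|\wT_\sigma(f,g)\|_p\lesssim\|f\|_p\|g\|_\infty$.
\end{thm}

In the proof we assume $\|f\|_p=\|g\|_\infty=1$ and test against $h\in\calS$ with $\|h\|_{p'}=1$. Note that $1/p'=1/2-u$.

\subsection{Case $2u<\theta_-$}
Here $m=-ns(1/2-u)$. Consider
\[
e_0=\beta-(1-s)_+\Big(\frac12+\alpha-u\Big),\qquad e_1=e_0+(2-s)\alpha.
\]
At $(\alpha,\beta)=(u,1/2-2u)$ their values are $\frac12\min\{s,1\}-2u$ and $\frac12\min\{s,1\}-su$. Both are positive, because $2u<\theta_-=\min\{s/2,1/2,1/s\}$. So we can choose $\alpha>u$ and $\beta>0$ such that
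\[
e_0>0,\qquad e_1>0,\qquad \frac1w:=\alpha+\beta<\frac1{p'}.
\]

Let $d=k-j$ and $R=\max\{R_j,R_k\}=2^{(1-s)_+|d|}R_J$. The spectrum of $T_{jk}$ lies in $\{|\xi|\le2^{J+2}\}$, so $\int T_{jk}h=\int T_{jk}P_{J+2}h$. We apply Lemma \ref{product} with $t'=w$, and then Lemma \ref{local} (1). In the latter we use the parameters $(\alpha,\beta)$ for $f$ and $(0,0)$ for $g$ if $j\le k$. If $k<j$, we use $(\alpha,0)$ for $f$ and $(0,\beta)$ for $g$. This gives
\begin{equation}\label{caseB}
\Big|\int T_{jk}h\Big|\lesssim C_{jk}\int M^{[\alpha]}_R(\Delta_jf)\,H_{jk}\,M^2_R(\Delta_kg),
\end{equation}
where $H_{jk}=(2^JR)^{-n(1/p'-1/w)}M^w_R(P_{J+2}h)$ and
\[
C_{jk}=2^{Jm}(2^{j(2-s)}R^2)^{n\alpha}(2^{\min\{j,k\}}R)^{n\beta}(2^JR)^{n(\frac12-u-\alpha-\beta)}
=\begin{cases}2^{-ne_0|d|},&d\le0,\\2^{-ne_1d},&d\ge0.\end{cases}
\]

Fix $d$, so that $j$ determines $k$, $J$ and $R$. Since $1/2+\alpha>1/p>1/2$, the Fefferman--Stein vector-valued maximal inequality and the Littlewood--Paley inequality give
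\[
\Big\|\Big(\sum_j\big(M^{[\alpha]}_R(\Delta_jf)\big)^2\Big)^{1/2}\Big\|_p\lesssim1.
\]
Since $w>p'$ and $R\ge R_J$, Lemma \ref{embed} with $p_0=p'$ gives $\|\sup_jH_{jk}\|_{p'}\lesssim1$. Apply Lemma \ref{carleson} with $X_j=M^{[\alpha]}_R(\Delta_jf)H_{jk}$ and $Y_j=M^2_R(\Delta_kg)$. It shows that the sum over $j$ of the integrals on the right of \eqref{caseB} is bounded uniformly in $d$. We then sum over $d$.

\subsection{Case $2u>\theta_+$ and $s>1$}
Here $m=-nsu$. The hypothesis means that $u>1/4$ and $su>(s-1)/2$. So we can choose $\alpha$ with
\[
\frac12-u<\alpha<\min\Big\{u,\frac u{s-1}\Big\}.
\]
Put $Z_{j,R}=(2^jR)^{-n(u-\alpha)}M^{[\alpha]}_R(\Delta_jf)$. By Lemma \ref{embed},
\begin{equation}\label{Z}
\sum_j\|Z_{j,\rho_j}\|_p^p\lesssim1\qquad\text{whenever }\rho_j\ge R_j.
\end{equation}

First consider $H_j=\sum_{k\le j-3}T_{jk}=T_\sigma(U\Delta_jf,UP_{j-3}g)$ for $j\ge3$. Let $1/t=1-\alpha$, so that $t>p$. Lemmas \ref{product} and \ref{local} (1), (2) give
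\[
A^p_{R_j}H_j\le A^t_{R_j}H_j\lesssim2^{jm}2^{jns\alpha}M^{[\alpha]}_{R_j}(\Delta_jf)=Z_{j,R_j}.
\]
The spectrum of $H_j$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. As $1<p<2$, Littlewood--Paley theory and \eqref{Z} yield
\[
\Big\|\sum_jH_j\Big\|_p^p\lesssim\sum_j\|H_j\|_p^p=\sum_j\|A^p_{R_j}H_j\|_p^p\lesssim1.
\]

Now let $d=k-j\ge-2$ and $w=1/\alpha<p'$. We have
\[
2^{Jm}(2^{j(2-s)}R_J^2)^{n\alpha}(2^jR_J)^{n(u-\alpha)}=2^{-n(u-(s-1)\alpha)d_+}.
\]
Hence Lemmas \ref{product} and \ref{local} (1) give
\[
\int|T_{jk}h|\lesssim2^{-n(u-(s-1)\alpha)d_+}\int Z_{j,R_J}\,M^w_{R_J}h\,M^2_{R_J}(\Delta_kg).
\]
For fixed $d$, the inclusion $\ell^p\subset\ell^2$ and \eqref{Z} show that
\begin{equation}\label{Zh}
\Big\|\Big(\sum_j(Z_{j,R_J}M^w_{R_J}h)^2\Big)^{1/2}\Big\|_1
\lesssim\Big(\sum_j\|Z_{j,R_J}\|_p^p\Big)^{1/p}\big\|(\calM|h|^w)^{1/w}\big\|_{p'}\lesssim1.
\end{equation}
We sum over $j$ by Lemma \ref{carleson}, and over $d$ by using $u>(s-1)\alpha$.

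\subsection{Case $2u>\theta_+$ and $0<s<1$}
Here $m=-nsu-ns(1-s)/2$. Since $u>s/4$, we can choose $0<\alpha<u$ and $0<\beta<(1-s)/2$ with $1/w:=\alpha+\beta>1/p'$. Put $\gamma=(1-s)/2-\beta>0$ and define $Z_{j,R}$ as above. Lemmas \ref{product} and \ref{local} (1), both with $R=R_j$, give
\[
\int|T_{jk}h|\lesssim\int Z_{j,R_j}\,M^w_{R_j}h\;Y_{jk},\qquad Y_{jk}=2^{-Jns(1-s)/2}M^{[-\beta]}_{R_j}(U\Delta_kg).
\]
The estimate \eqref{Zh} holds with $R_j$ in place of $R_J$. By Lemma \ref{carleson}, it is enough to check \eqref{carl} for $Y_j=\sum_kY_{jk}$ and $\rho_j=R_j$. This follows once we find $\epsilon>0$ such that
\begin{equation}\label{Y}
\sum_k\|A^2_\rho Y_{jk}\|_\infty\lesssim2^{-\epsilon j}+(R_j/\rho)^\epsilon\qquad\text{for }\rho\ge R_j.
\end{equation}

Let $k>j$, so that $R_k<R_j$. Covering balls of radius $R_j$ by balls of radius $R_k$ and using Lemma \ref{local} (1), we get
\[
\|M^{[-\beta]}_{R_j}(U\Delta_kg)\|_\infty\lesssim\|M^{[-\beta]}_{R_k}(U\Delta_kg)\|_\infty\lesssim2^{kns\beta}.
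\]
Thus $Y_{jk}\lesssim2^{-kns\gamma}$, and these terms contribute $O(2^{-jns\gamma})$ to \eqref{Y}.

Let $k\le j$ and put $d=k-(1-s)j\le sj$. Then
\[
2^kR_j=2^d,\qquad2^{-js(1-s)}2^{ks}=2^{sd},\qquad2^{-js(1-s)}R_k=2^{-(1-s)d}R_j.
\]
We use in turn Lemma \ref{local} (3), \eqref{twoscale}, and Lemma \ref{local} (4) with $q=\infty$ and $R=\rho$. The result is
\[
\|A^2_\rho Y_{jk}\|_\infty\lesssim2^{n\beta d_+}\min\big\{2^{sd},\ 2^{-js(1-s)}+2^{-(1-s)d}R_j/\rho\big\}^{n/2}.
\]
For $0<d\le sj$ this is $\lesssim2^{-jns\gamma}+2^{-n\gamma d}(R_j/\rho)^{n/2}$. The sum of these terms is $\lesssim(j+1)2^{-jns\gamma}+(R_j/\rho)^{n/2}$.

For $d\le0$ put $\kappa=2^{-js(1-s)}+R_j/\rho$. The minimum is at most
\[
(2^{sd})^{1-s/2}(2^{-(1-s)d}\kappa)^{s/2}=(2^d\kappa)^{s/2}.
\]
These terms therefore contribute $O(\kappa^{ns/4})$. This proves \eqref{Y} and Theorem \ref{endpoint}.\qed

\section{Proof of Theorem \ref{main}}\label{completion}

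The case $q\le2$ was treated in Section \ref{small}. If $p\ge2$, or if $1\le p<2<q$ and $u\ge v$, then $\mu_s(p,q)=m_s(p,q)$ and Theorem B applies. Two cases remain.

\subsection{Case $0<u<v$}
First let $q=\infty$. Outside $E_s$, the assertion follows from Theorem \ref{endpoint}. Suppose that $(p,\infty)\in E_s$ and $m<\mu_s(p,\infty)$. The function $\mu_s(\cdot,\infty)$ is continuous, and it is constant on the set where $\theta_-\le2u\le\theta_+$. So there are $1<p_0<p<p_1<2$ with $(p_i,\infty)\notin E_s$ and $m\le\mu_s(p_i,\infty)$. We fix $g$ and apply the Riesz--Thorin theorem.

Now let $q<\infty$. Put $\vartheta=2v$ and $1/p_1=1/2+u/\vartheta$. Then $1<p_1<2$ and
\[
\Big(\frac1p,\frac1q\Big)=(1-\vartheta)\Big(\frac12,\frac12\Big)+\vartheta\Big(\frac1{p_1},0\Big),\qquad\mu_s(p,q)=\vartheta\mu_s(p_1,\infty).
\]
Also, $(p,q)\in E_s$ if and only if $(p_1,\infty)\in E_s$. Consider
\[
\sigma_z=\sigma\cdot(1+|\xi|^2+|\eta|^2)^{m(z/\vartheta-1)/2},\qquad0\le\operatorname{Re}z\le1.
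\]
This symbol has order $m\operatorname{Re}z/\vartheta$, and its seminorms grow polynomially in $|z|$. For $\operatorname{Re}z=0$, the operator $\wT_{\sigma_z}$ is bounded in $L^2\times L^2\to L^1$, by the Coifman--Meyer theorem \cite{CM} and the unitarity of $U$. For $\operatorname{Re}z=1$, it is bounded in $L^{p_1}\times L^\infty\to L^{p_1}$ by the case $q=\infty$. Since $\sigma_\vartheta=\sigma$, Stein's interpolation theorem for analytic families, in its bilinear form, gives the assertion.

\subsection{Case $p<1$ and $q>2$}
We may take $m=-nsu-ns(1-s)_+v$. Here $u>v$ and $r<1$. Put
\[
H_j=\sum_kT_{jk},\qquad Z_j=2^{-jnsu}M^2_{R_j}(\Delta_jf),\qquad\Gamma_{jk}=2^{Jm+jnsu}M^2_{R_j}(U\Delta_kg).
\]
Lemma \ref{embed} with $t=2$ gives $\|\sum_jZ_j\|_p^p\le\sum_j\|Z_j\|_p^p\lesssim\|f\|_{H^p}^p$. By Lemmas \ref{product} and \ref{local} (1), (2),
\[
A^1_{R_j}H_j\lesssim Z_j\Gamma_j,\qquad
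\Gamma_j=\begin{cases}\sum_{k\ge0}\Gamma_{jk}&\text{if }s<1,\\M^2_{R_j}g+\sum_{k>j}\Gamma_{jk}&\text{if }s>1.\end{cases}
\]
So Lemma \ref{concave} and H\"older's inequality give $\|\wT_\sigma(f,g)\|_r\lesssim\|f\|_{H^p}\|\sup_j\Gamma_j\|_q$.

We estimate $\Gamma_{jk}$ by Lemma \ref{local} (4). If $s>1$ and $k>j$, then
\[
\|\Gamma_{jk}\|_q\lesssim2^{-n(su-(s-1)v)(k-j)}\|\Delta_kg\|_q,
\]
and $su-(s-1)v>0$. If $s<1$, then, with $d=k-(1-s)j$,
\[
\|\Gamma_{jk}\|_q\lesssim\big(2^{-Js(1-s)}\min\{2^{ks},1+R_k/R_j\}\big)^{nv}\|\Delta_kg\|_q\lesssim2^{-ns(1-s)v|d|}\|\Delta_kg\|_q.
\]
Indeed, the quantity in parentheses is $O(2^{sd})$ for $d\le0$, $O(2^{-(1-s)d})$ for $(1-s)j\le k\le j$, and $O(2^{-ks(1-s)})$ for $k>j$.

In both cases, Schur's test bounds the $\ell^q$ norm in $j$ of the relevant sum $\sum_k\|\Gamma_{jk}\|_q$ by a constant times $\|(\|\Delta_kg\|_q)_k\|_{\ell^q}$. This is $\lesssim\|g\|_q$ because $q\ge2$. Finally, $\sup_jM^2_{R_j}g\lesssim(\calM|g|^2)^{1/2}$, whose $L^q$ norm is $\lesssim\|g\|_q$ because $q>2$. Thus $\|\sup_j\Gamma_j\|_q\lesssim\|g\|_q$, and Theorem \ref{main} is proved.\qed

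\section{Necessary conditions on $m$}\label{necessity}

We prove Theorem \ref{nec} with the symbol
\[
\sigma_m(\xi,\eta)=\sum_{l\in8\N}2^{lm}\chi(2^{-l}\xi,2^{-l}\eta)\in S^m_{1,0}(\R^{2n}).
\]
Write $T=T^s_{\sigma_m}$ and assume that \eqref{goal} holds. Suppose that $f$ and $g$ have spectra in $\supp\psi_j$ and $\supp\psi_k$, where $j,k\ge1$ and $J\in8\N$. Then $\|f\|_{H^p}\approx\|f\|_p$, $\|g\|_{H^q}\approx\|g\|_q$, and
\begin{equation}\label{prod}
T(f,g)=2^{Jm}\,Uf\cdot Ug.
\end{equation}

\subsection{Cases $q\le2$ and $p\ge2$}
We use the test functions of \cite[Section 6]{KMST}. By Proposition \ref{phase}, $\|K_j\|_t\approx2^{jn(1-s/2)}R_j^{n/t}$ for $0<t\le\infty$ and large $j$. Let $j\in8\N$. For $f=g=\psi_j^\vee$ we have $T(f,g)=2^{jm}K_j^2$. For $f=g=\overline{K_j}$ we have $T(f,g)=2^{jm}(\psi_j^\vee)^2$. Hence
\[
2^{jm}2^{jn(2-s)}R_j^{n/r}\lesssim2^{jn(2-1/r)},\qquad2^{jm}2^{jn(2-1/r)}\lesssim2^{jn(2-s)}R_j^{n/r},
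\]
the first when $q\le2$ and the second when $p\ge2$. In each case $m\le-ns|1/r-1|=\mu_s(p,q)$.

\subsection{Test functions for $p<2<q$}
We construct two waves that concentrate on the same ball, whose radius $\delta$ is a free parameter. Below, $\Lambda$ is a large constant and $\epsilon\le s/2$ is a small one. Call $(j,k,\delta)$ \emph{admissible} if
\[
j\ge\Lambda,\qquad k\ge1,\qquad J\in8\N,\qquad\max\{2^{-j},\Lambda2^{-k}\}\le\delta\le R_j\le R_k.
\]
For such a triple put $\rho=2^{j(s-2)}/\delta\in[2^{-j},R_j]$ and $B=B(R_jz_0,\epsilon\delta)$.

\begin{lem}\label{test}
For every admissible triple there are $f,g\in\calS$ with spectra in $\supp\psi_j$ and $\supp\psi_k$ such that the following hold with uniform constants.
\begin{enumerate}
\item The function $f$ depends only on $j$ and $\delta$. It satisfies $|f(x)|\lesssim\rho^{-n/p}(1+|x|/\rho)^{-N}$ for every $N$, and $|Uf|\gtrsim\rho^{-nu}\delta^{-n/2}$ on $B$.
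\item We have $\|g\|_q\lesssim1$, and $|Ug|\gtrsim R_k^{nv}\delta^{-n/2}$ on $B$.
\item If $R_j\le\epsilon R_k$, then $|g|\lesssim R_k^{-n/q}\one_{\{(2C_0)^{-1}\le|x|/R_k\le3C_0\}}+g^*$ with $\|g^*\|_q\lesssim2^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=2^{js}$ and
\[
f=\rho^{-n/p}\Delta_j\big(e^{-i\lambda\Psi(z_0-\,\cdot\,/R_j)}\one_{B(0,\epsilon\rho)}\big).
\]
The upper bound in (1) holds because $2^{-j}\le\rho$. For $x\in B$, \eqref{scale} and \eqref{asymp} give
\[
Uf(x)=\rho^{-n/p}2^{jn(1-s/2)}\int_{|y|<\epsilon\rho}e^{i\Theta(x,y)}\big(c_0+O(\epsilon+\lambda^{-1})\big)\,dy,
\]
where $\Theta(x,y)=\lambda\Psi((x-y)/R_j)-\lambda\Psi(z_0-y/R_j)$. The second derivatives of $\Psi$ are bounded near $z_0$, so
\[
|\Theta(x,y)-\Theta(x,0)|\lesssim\lambda\,\frac{\epsilon\delta}{R_j}\,\frac{\epsilon\rho}{R_j}=\epsilon^2.
\]
For small $\epsilon$ and large $\Lambda$, the integral therefore has modulus $\gtrsim\rho^n$. Since $2^{jn(1-s/2)}=(\rho\delta)^{-n/2}$, this proves (1).

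Next let $\tau=\delta/R_k\le1$, $y_0=(R_j-\delta)z_0$, and
\[
g(x)=2^{-kn/2}R_k^{nv}\,\overline{K_k^{1+\tau}(x-y_0)}.
\]
Then $Ug$ is given by the same formula with $K_k^\tau$ in place of $K_k^{1+\tau}$. By \eqref{scale},
\[
|Ug(x)|=2^{kn/2}R_k^{nv}\big|I_{2^k\delta}((x-y_0)/\delta)\big|.
\]
For $x\in B$ we have $|(x-y_0)/\delta-z_0|<\epsilon$. As $2^k\delta\ge\Lambda$, the lower bound in (2) follows from \eqref{asymp}. By \eqref{upper},
\[
|g(x)|\lesssim R_k^{-n/q}\Big(\one_{\{C_0^{-1}\le|x-y_0|/R_k\le2C_0\}}+2^{-k}(1+|x-y_0|/R_k)^{-n-1}\Big).
\]
This gives $\|g\|_q\lesssim1$. It also gives (3), since in that case $|y_0|\le s\epsilon R_k\le R_k/(2C_0)$.
\end{proof}

Since $1/r=1+u-v$, the lemma and \eqref{prod} imply that
\begin{equation}\label{lower}
\|T(f,g)\|_{L^r(B)}\gtrsim2^{Jm}\,2^{jn(2-s)u}\,R_k^{nv}\,\delta^{n(2u-v)}.
\end{equation}
By \eqref{goal}, the right side is bounded over all admissible triples. We let $j\to\infty$ in $8\N$ and make three choices.
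\begin{itemize}
\item Taking $k=j$ and $\delta=\Lambda2^{-j}$ gives $m\le-ns(v-u)$.
\item If $s>1$, taking $k=j$ and $\delta=R_j$ gives $m\le-nsu$.
\item If $s<1$, take $\delta=R_j$ and the least $k$ with $2^k\delta\ge\Lambda$. Then $k=(1-s)j+O(1)$, and we get $m\le-nsu-ns(1-s)v$.
\end{itemize}
In view of \eqref{mu}, this proves Theorem \ref{nec} outside $E_s$.

\subsection{Failure at the critical order}
Let $(p,q)\in E_s$, so that $1<p<2<q$. We assume $m\ge\mu_s(p,q)$ and derive a contradiction.

We shall choose an arbitrarily large number $\ell$ of admissible triples, with distinct values of $k$ and with $R_j\le\epsilon R_k$. Let $f_i,g_i,B_i$, $1\le i\le\ell$, be the corresponding functions and balls. The annuli in Lemma \ref{test} (3) have bounded overlap, so
\begin{equation}\label{gsum}
\Big\|\sum_i|g_i|\Big\|_q\lesssim\ell^{1/q}.
\end{equation}

\medskip
\noindent\textit{The case $s\ge2$.}
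Here $\mu_s(p,q)=-n(s-1)v$. Fix $j\ge\Lambda$ and $\delta=R_j$, and take $\ell$ large values of $k$ in $8\N$. Then $f=f_i$ and $B=B_i$ do not depend on $i$, and $|T(f,g_i)|\gtrsim2^{km}R_k^{nv}\ge1$ on $B$. Apply \eqref{goal} to $f$ and $\sum_i\pm g_i$, and average over the signs. Khintchine's inequality and \eqref{gsum} give $\ell^{1/2}\lesssim\ell^{1/q}$. This is false for large $\ell$, since $q>2$.

\medskip
\noindent\textit{The case $s<2$.}
We claim that the triples can be chosen with three further properties: the values of $j$ are distinct, \emph{the radius $\rho$ is the same for all of them}, and the right side of \eqref{lower} is $\gtrsim1$.

If $1<s<2$, then $v=2u$ and $\mu_s(p,q)=-nsu$. Fix $k_0\in\N$ with $2^{-k_0(s-1)}\le\epsilon$. For large $k\in8\N$ take $j=k-k_0$ and $\delta=2^{j(s-2)}$. These triples are admissible and have $\rho=1$. The right side of \eqref{lower} is comparable to $2^{j(m+nsu)}\ge1$.

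If $0<s<1$, then $sv=2u$ and $\mu_s(p,q)=-n(2-s)u$. Let $\nu$ be large. For each $j\in8\N$ with $\nu\le j\le\nu/(1-s/2)$, take $\delta=2^{\nu-j(2-s)}$ and the least $k$ with $2^k\delta\ge\Lambda$. Then $\rho=2^{-\nu}$ and $2^{-j}\le\delta\le R_j$. Moreover,
\[
j-k=\nu-(1-s)j+O(1)\ge sj/2-O(1),
\]
so $R_j\le\epsilon R_k$. The triples are admissible, the values of $k$ are distinct, and their number tends to infinity with $\nu$. The right side of \eqref{lower} is at least $(2^k\delta)^{n(s-1)v}\approx1$. This proves the claim.

Now apply \eqref{goal} to $\sum_i\pm f_i$ and $\sum_i\pm g_i$, with two independent sets of signs. Take the $r$th power and average. Khintchine's inequality, in two parameters on the left and in one parameter on the right, gives
\[
\Big\|\Big(\sum_{i,i'}|T(f_i,g_{i'})|^2\Big)^{1/2}\Big\|_r
\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p\Big\|\sum_i|g_i|\Big\|_q.
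\]
Since $\rho$ is fixed, all the $f_i$ have the same majorant in Lemma \ref{test} (1). Together with \eqref{gsum}, this shows that the right side is $\lesssim\ell^{1/2+1/q}$.

Each $B_i$ lies in an annulus $\{sR_j/2\le|x|\le2sR_j\}$, and these annuli have bounded overlap. Keeping only the terms with $i=i'$ and using \eqref{lower}, we see that the left side is $\gtrsim\ell^{1/r}$. Hence $\ell^{1/p}\lesssim\ell^{1/2}$. This is false for large $\ell$, since $p<2$. Theorem \ref{nec} is proved.\qed

\end{document}
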